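\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\QED}{\hfill\rule{1.5ex}{1.5ex}\medskip}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\remark}{\noindent{\it Remark: }}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\DoF}{\mathrm{DoF}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Dep}{\mathrm{Dep}}
\newcommand{\Size}{\mathrm{Size}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}

\title{\Large Limits of Local Connectivity ---\\
Undecidability of Topological Interference Management\\ and Index Coding on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
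\maketitle

\begin{abstract}
We study the degrees of freedom (DoF) of locally connected interference networks whose transmitters know the topology but not the channel realizations. We show that no algorithm decides whether such a network has symmetric DoF equal to $1/7$. This holds even when the users lie on a line and each receiver hears at most $7$ interferers, all within $400$ positions of it. The same networks make index coding capacity, and linear capacity over any fixed field, undecidable for interference graphs of constant pathwidth. By contrast, the optimal scalar linear code over a fixed finite field can be found in polynomial time on these graphs. The proof has three elements: receivers that act as rank tests, sweeps that let a bounded number of signals store and re-read arbitrarily many small ones, and the word problem of a solvable group. It also follows that some of these networks miss $1/7$ DoF by less than any prescribed computable amount, and that others approach $1/7$ with linear schemes but never attain it.
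\end{abstract}

\section{Introduction}

\emph{Topological interference management} asks how many degrees of freedom (DoF) an interference network can support when the transmitters know only which links are present. Path loss makes real networks locally connected, and the simplest locally connected networks are those whose users lie along a line. Many such networks have been solved exactly. We ask whether all of them can be, and show that they cannot. We first illustrate the mechanism on a small network, and then review what is known.

\subsection{A Locally Connected 4-User Network}

Suppose that receiver 1 hears interference from transmitter 2, receiver 2 from transmitter 3, and receiver 3 from transmitter 1. Any two users conflict, so time division gives $1/3$ DoF per user. But if the three users send one symbol each over two channel uses, along $(1,0)$, $(0,1)$ and $(1,1)$, then every receiver separates its symbol from its one interferer. Each user gets $1/2$ DoF. The unknown channel gains do no harm, because scaling a vector does not change the line that it spans.

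Now add a fourth user, whose receiver hears transmitters 1 and 2. To keep half of its signal space free, it needs these two signals to align. Receiver 1 needs them to be separable, so $1/2$ DoF per user is no longer possible. The fourth receiver has acted as a \emph{test}: it can be served only if certain other signals span few dimensions.

On a long line with bounded interference range, each receiver tests only a few nearby signals, and only a few signals cross any cut. \emph{Can the DoF then be determined by working along the line?} For linear schemes of fixed length over a fixed finite field, dynamic programming does just that. We will see that for schemes of unrestricted length no algorithm can.

\subsection{Background}

Jafar \cite{Jafar12,Jafar14} related this wireless problem to index coding \cite{BirkKol,BBJK}: index coding gives an outer bound, and linear index codes over $\mathbb{C}$ remain valid under unknown gains. We use both halves of this relationship. Exact solutions are known for symmetric neighboring interference on an infinite line \cite{MCJ}, for one-dimensional convex networks \cite{MalekiJafar}, and for chordal topologies \cite{YSJG}. Whether rate $1/2$ is achievable can be decided in polynomial time for every topology \cite{BKL,MCJ}. Most recently, Perles and Weinstein \cite{PW} computed the optimal scalar linear index code over $\F_q$ in time $q^{(w+1)^2}\mathrm{poly}(n)$, given a tree decomposition of width $w$ of the side information graph or of its complement. The complement is the interference graph, so their result applies to networks on a line.

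Without structural restrictions, several related problems are undecidable. K\"uhne and Yashfe proved this for exact and for approximate multilinear representability of matroids \cite{KY1,KY2}, and Li proved it for the solvability of network coding \cite{Li}. Yashfe \cite{Yashfe} proved it for membership in the closure of the entropic region. It is shown in \cite{Bag} that one cannot decide whether the broadcast rate of a given index coding instance is below a given integer. We know of no earlier undecidability result for the DoF of topological interference management, or for index coding capacity at bounded treewidth.

One obstacle is specific to sparse interference. The rank function that local receivers control is a conditional mutual information. It is the \emph{dual} of an entropy function, and duality does not preserve information inequalities \cite{Kaced18}. So the entropic arguments of \cite{Yashfe} cannot be applied to it directly. If we dualize first, the constraints involve almost all variables at once, and their ranks are unbounded. Our main construction, in Sections \ref{sec:tests} and \ref{sec:sweeps}, enforces such global constraints in a signal space of bounded size, using local receivers only. The group-theoretic part, in Section \ref{sec:group}, is a short rank-four version of the argument of \cite{KY2,Yashfe}. We prove it in the form that we need, but its ideas are theirs.

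\subsection{Scope}

The result uses none of the features that usually make a network complicated.
\begin{enumerate}
\item {\it Unicast traffic:} each transmitter has one message for one receiver, and all rates are equal.
\item {\it Simple nodes:} each node has one antenna, and there is no cooperation or feedback.
\item {\it Local connectivity:} the number and the range of the interferers are absolute constants.
\item {\it Arbitrary codes:} the converse applies to nonlinear schemes and to every coherence time.
\end{enumerate}

\section{The Locally Connected Interference Problem}

\subsection{Problem Formulation}

A network has users $V=\{1,\ldots,n\}$ and sets $\I_v\subseteq V\setminus\{v\}$. Receiver $v$ wants the message $W_v$ of transmitter $v$, and we say that it \emph{hears} the interferers in $\I_v$. The network has \emph{range} $r$ if $|u-v|\le r$ whenever $u\in\I_v$. Its interference graph then has pathwidth at most $r$.

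In the \emph{index coding} problem, the messages are independent and uniform on a set $\mathcal{W}$, and one sender broadcasts a function $Y\in\mathcal{Y}$ of all of them. Receiver $v$ must recover $W_v$ from $Y$ and the messages outside $\I_v\cup\{v\}$. The symmetric capacity $C$ is the supremum of $\log|\mathcal{W}|/\log|\mathcal{Y}|$. Its reciprocal is the broadcast rate.

A \emph{linear scheme} of rate $d/m$ over a field $\F$ consists of $d$-dimensional subspaces $E_v\subseteq\F^m$ with
\begin{equation}\label{eq:linear}
E_v\cap\sum_{u\in\I_v}E_u=0\qquad\text{for all }v.
\end{equation}
Let $C_\F$ be the supremum of these rates. Clearly $C_\F\le C$ for finite $\F$. The same holds for infinite $\F$. Indeed, the entries of the encoding and decoding matrices generate a finitely generated ring, and reduction modulo a maximal ideal gives a scheme of the same rate over a finite field.

\subsection{Channel Model}

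In the \emph{wireless} problem, receiver $v$ observes
\[
Y_v(t)=\sum_{u\in\I_v\cup\{v\}}H_{vu}(t)X_u(t)+Z_v(t),
\]
where the noise is i.i.d.\ standard complex Gaussian and each input has average power at most $P$. The gains are constant over blocks of $\tau$ channel uses and are i.i.d.\ across links and blocks. Their magnitudes lie in a fixed interval $[1/\Delta,\Delta]$. Each receiver knows its own gains, while the transmitters know only their distribution. With $C_\tau(P)$ the symmetric capacity, put
\[
\DoF=\sup_\tau\ \limsup_{P\to\infty}\frac{C_\tau(P)}{\log P}.
\]
This is the setting of sufficient coherence in \cite{Jafar12}. As observed there, nonzero scaling preserves (\ref{eq:linear}), so a linear scheme over $\mathbb{C}$ can be run within a block of length $\tau=m$. Hence $C_{\mathbb{C}}\le\DoF$.

\subsection{Main Result}

Kharlampovich \cite{Khar} constructed a finitely presented solvable group with an undecidable word problem. We fix such a group $\Gamma$.

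\begin{theorem}\label{thm:main}
There is an algorithm that maps each nonempty word $w$ in the generators of $\Gamma$ and their inverses to a network $\mathcal{N}_w$ with $O(|w|^2)$ users, range at most $400$, and at most $7$ interferers per receiver, with the following properties.
\begin{enumerate}
\item If $w\ne1$ in $\Gamma$, then $\DoF=C=C_\F=1/7$ for every field $\F$.
\item If $w=1$ in $\Gamma$, then $\DoF<1/7$, and $C_\F\le C<1/7$ for every field $\F$.
\end{enumerate}
Consequently, on this class of networks each of the questions ``is $\DoF=1/7$?'', ``is $C=1/7$?'' and, for any fixed field, ``is $C_\F=1/7$?'' is undecidable.
\end{theorem}

The next four sections develop the elements of the proof. Section \ref{sec:proof} assembles them.

\section{The Rank Function of a Code}

A \emph{polymatroid} is a monotone submodular function $f$ on the subsets of a finite set, with $f(\emptyset)=0$. We write $f(X|Y)=f(X\cup Y)-f(Y)$, and use commas for unions. We write $X\preceq Y$, and say that $Y$ \emph{spans} $X$, if $f(X|Y)=0$. This relation is transitive. Two elements that span each other are \emph{parallel}, and one may replace the other in any set without changing its rank. We often use the fact that independence passes to spanned sets:
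\begin{equation}\label{eq:inherit}
f(X|Z)=f(X)\ \text{ and }\ Y\preceq X\quad\Longrightarrow\quad f(Y|Z)=f(Y).
\end{equation}
Indeed, $f(Y)-f(Y|Z)=f(Z)-f(Z|Y)\le f(Z)-f(Z|X)=f(X)-f(X|Z)=0$.

A polymatroid is \emph{almost entropic} if it is a limit of joint entropy functions of finite random variables. These polymatroids form a closed convex cone \cite{ZY}. We need two published facts about them.

\begin{lemma}[Ahlswede--K\"orner lemma; see \cite{MMRV,Kaced13,BBFP}]\label{lem:AK}
Let $g$ be almost entropic on $U$, and let $X,Y,Z\subseteq U$. Then $g$ has an almost entropic extension by one element $z$ with
\[
g(z|X,Y)=0,\quad g(X|z)=g(X|Z),\quad g(Y|z)=g(Y|Z),\quad g(X,Y|z)=g(X,Y|Z).
\]
\end{lemma}

\begin{lemma}[Mat\'u\v{s} and Csirmaz \cite{MC}]\label{lem:tight}
If $g$ is almost entropic on $U$, then so is the function $T\mapsto g(T)-\sum_{u\in T}g(u|U\setminus\{u\})$.
\end{lemma}

The following outer bound treats the wired and wireless problems together. It combines the usual polymatroid bound for index coding with the common-receiver argument of \cite{Jafar12}.

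\begin{theorem}\label{thm:rank}
Let $R>0$. If $C\ge R$ or $\DoF\ge R$, there is a polymatroid $f$ on $V$ such that
\begin{equation}\label{eq:adm}
f(v)=f(v|\I_v)=1\ \text{ for all }v,\qquad f(V)\le 1/R,
\end{equation}
and, for every $M\subseteq V$, the function $T\mapsto|T|-f(M)+f(M\setminus T)$ on the subsets of $M$ is almost entropic.
\end{theorem}

\proof We first find a sequence of codes, with independent uniform messages of entropy $L$ each, and for each code a random variable $Y$, such that
\begin{equation}\label{eq:Y}
I(W_V;Y)\le(1/R+o(1))L,\qquad H(W_v\mid Y,W_{V\setminus(\I_v\cup\{v\})})=o(L)\ \text{ for all }v.
\end{equation}
For index coding, take the broadcast symbol.

For the wireless problem, take codes of length $m$ with $P\to\infty$, vanishing error probability, and $L\ge(R-o(1))m\log P$. The value of $\tau$ may vary along the sequence. Let $Y$ consist of the output $\sum_{u\in V}H_u(t)X_u(t)+Z(t)$ of a new receiver, together with its gains $H_u(t)$, which follow the same fading law as the other links. Then $I(W_V;Y)\le m\log(1+n^2\Delta^2P)$. Given the messages outside $\I_v\cup\{v\}$, we can subtract their signals from $Y$. What remains has the same joint law with $W_v$ as the observation of receiver $v$. Fano's inequality gives (\ref{eq:Y}).

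For each code put $f(S)=|S|-H(W_S\mid Y,W_{V\setminus S})/L$. For $v\notin S$, the chain rule gives
\[
f(v|S)=1-H(W_v\mid Y,W_{V\setminus(S\cup\{v\})})/L .
\]
This lies in $[0,1]$ and is nonincreasing in $S$, so $f$ is a polymatroid. Also $f(V)=I(W_V;Y)/L$. Any limit point of these functions therefore satisfies (\ref{eq:adm}). Finally,
\[
|T|-f(M)+f(M\setminus T)=H(W_T\mid Y,W_{V\setminus M})/L\qquad(T\subseteq M).
\]
The right side is a multiple of an average of entropy functions, one for each value of $(Y,W_{V\setminus M})$. So it is almost entropic, and so is its limit. \QED

\section{Receivers as Rank Tests}\label{sec:tests}

We now turn the example of the introduction into a general tool. Consider three tests on a polymatroid $f$ whose elements, called \emph{variables}, have rank at most $1$:
\[
\Free(x;S):\ f(x|S)=1,\qquad \Span(x;S):\ f(x|S)=0,\qquad \Dep(S):\ f(S)\le|S|-1.
\]
In the first two, $x\notin S$. A \emph{program} is a finite list of $\Free$ and $\Span$ tests, each with $|S|\le2$. A variable is \emph{live} from the first test in which it occurs to the last. The \emph{width} of a list of tests is the largest number of variables that are live at one position.

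A program is \emph{realizable over $\F$} if, for every $\delta>0$, there are an integer $D$ and subspaces of dimension at most $D$, one for each variable, with the following property. When ranks are dimensions divided by $D$, every $\Span$ test holds exactly, and every $\Free$ test holds up to an error $\delta$.

\begin{theorem}\label{thm:compile}
From a program of width at most $17$ with $\ell$ tests, one can construct a network with $O(\ell)$ users, range at most $400$, and at most $7$ interferers per receiver. The variables are identified with distinct users, there is a further distinguished user $\pi$, and the following hold.
\begin{enumerate}
\item If the program is realizable over $\F$, then $C_\F\ge1/7$.
\item If a polymatroid $f$ satisfies (\ref{eq:adm}) with $R=1/7$, then $h=f(\,\cdot\,|\pi)$ passes all tests of the program.
\end{enumerate}
\end{theorem}

\proof Every user has rank exactly $1$, whereas a variable may have a smaller rank. We handle this by working modulo $\pi$. Receivers can enforce $\Free$ and $\Dep$ directly, so we first eliminate $\Span$.

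\medskip\noindent{\it Step 1: Eliminating $\Span$.} Add a variable $\pi$, and replace each $\Free(x;S)$ by $\Free(x;S,\pi)$. For each test $\Span(x;S)$, write $S\cup\{\pi\}=\{y_1,\ldots,y_j\}$, where $1\le j\le3$. Replace the test by the following block, in which $t_i$, $m_i$ and $x'$ are new variables:
\begin{equation}\label{eq:block}
\begin{array}{l}
\Free(t_i;x,y_1,\ldots,y_j,t_1,\ldots,t_{i-1}),\quad \Dep(t_i,y_i,m_i),\quad \Free(m_i;m_1,\ldots,m_{i-1})\qquad(1\le i\le j),\\[3pt]
\Dep(m_1,\ldots,m_j,x'),\qquad \Free(x';t_1,\ldots,t_j),\qquad \Dep(t_1,\ldots,t_j,x',x).
\end{array}
\end{equation}
The new list has width at most $17+1+7=25$. Its $\Free$ tests have $|S|\le6$, and its $\Dep$ tests have $2\le|S|\le5$.

\medskip\noindent{\it Step 2: The network.} Make one layer of users for each test of the new list. The layer contains a \emph{copy} of every variable live at that position. The receivers of the copies hear no interference. On these copies we impose the test in question. We also impose $\Dep$ on each pair of copies of one variable in consecutive layers. Tests are imposed by adding users, as follows.
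\begin{itemize}
\item For $\Dep(S)$, add users $z_1,\ldots,z_{8-|S|}$, where $z_i$ hears $S\cup\{z_1,\ldots,z_{i-1}\}$.
\item For $\Free(x;S)$, add a user $x^*$ who hears $S$, and impose $\Dep(x,x^*)$.
\end{itemize}
Place the added users in the layer of their test, or in the earlier of its two layers. A layer then has at most $25+25\cdot6+7=182$ users. Interference stays within two consecutive layers, so numbering the users layer by layer gives range less than $400$. No receiver hears more than $7$ interferers. Identify each variable, including $\pi$, with its first copy.

\medskip\noindent{\it Step 3: The tests are enforced.} Let $f$ satisfy (\ref{eq:adm}) with $R=1/7$. The users added for $\Dep(S)$ give $f(S)+8-|S|\le f(V)\le7$, so the test holds. In particular, all copies of a variable are parallel, and $x^*$ is parallel to $x$. Hence $f(x|S)=f(x^*|S)=1$, and the $\Free$ tests hold too.

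Consider a block (\ref{eq:block}), and write $t,m,y$ for the sets of all $t_i$, $m_i$, $y_i$. Since $f(t_i,y_i)=2$, we have $m_i\preceq\{t_i,y_i\}$. Since $f(m)=j$, we have $x'\preceq m$. Since $f(t,x')=j+1$, we have $x\preceq t\cup\{x'\}$. Thus $f(x|y,t)=0$. Moreover $f(t|x,y)=j$, so
\[
f(x|y)=f(x|y)-f(x|y,t)=f(t|y)-f(t|x,y)\le0.
\]
This says that $h(x|S)=0$. Also $\Free(x;S,\pi)$ says that $h(x|S)=1$. This proves the second claim.

\medskip\noindent{\it Step 4: The linear scheme.} Take a realization with parameters $D$ and $\delta$, and denote each subspace by the name of its variable. A \emph{new} space means a $D$-dimensional direct summand added to the ambient space. Let $\pi$ be new, and enlarge each variable to dimension $D$ by adding a subspace of $\pi$. Ranks modulo $\pi$ are the original ranks.

In a block (\ref{eq:block}) we now have $x\subseteq y_1+\cdots+y_j$. Choose linear maps $\sigma_i:x\to y_i$ with $\sum_i\sigma_i\xi=\xi$. Let the $t_i$ be new, choose isomorphisms $\phi_i:y_i\to t_i$, and put
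\[
m_i=\{\eta+\phi_i\eta:\eta\in y_i\},\qquad x'=\Big\{\xi+\sum_i\phi_i\sigma_i\xi:\xi\in x\Big\}.
\]
These spaces have dimension $D$. The $m_i$ are independent and their sum contains $x'$. Also $x'$ is independent of $\sum_i t_i$, and $x\subseteq x'+\sum_i t_i$. So every test in the block holds exactly.

Give each copy of $x$, and each $x^*$, the subspace $x$. Give each $z_i$ a new space. At every receiver, the desired and interfering spaces together span at most $7D$ dimensions. The desired space meets the span of the interference in at most $\delta D$ dimensions. A generic linear map to $\F^{7D}$ is injective on each of these finitely many joint spans. If $\F$ is finite, we pass to a sufficiently large finite extension for this step; a scheme over the extension is a scheme of the same rate over $\F$.

Apply this map. Then shrink each desired space to a subspace of dimension $\lceil(1-\delta)D\rceil$ that meets the span of its interference trivially. Shrinking only reduces the interference at other receivers, so (\ref{eq:linear}) holds at rate at least $(1-\delta)/7$. Let $\delta\to0$. \QED

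\section{Sweeps: Global Constraints from Local Tests}\label{sec:sweeps}

\subsection{Dependency Systems}

A \emph{dependency system} consists of a set $U=\{1,\ldots,N\}$, a subset $B\subseteq U$, and a list of \emph{dependencies} $(u,J)$ with $J\subseteq U\setminus\{u\}$. We assume that every $u\in U$ is the first entry of some dependency. There is no restriction on the width of the list. A \emph{solution} is a polymatroid $g$ on $U$ with
\[
g(u)\le1\ \text{ for all }u,\qquad g(B)=|B|,\qquad g(u|J)=0\ \text{ for all dependencies }(u,J).
\]
The system is \emph{almost linear over $\F$} if, for every $\delta>0$, there are an integer $d$ and linear maps $X_u:(\F^d)^B\to\F^d$ such that the $X_b$, $b\in B$, are the coordinate projections and
\begin{equation}\label{eq:almost}
\dim X_u\Big(\bigcap_{v\in J}\ker X_v\Big)\le\delta d\qquad\text{for all dependencies }(u,J).
\end{equation}

\subsection{Can a program of bounded width remember many variables?}

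It cannot keep them all live. It can, however, pack $N$ small variables into one large variable and extract them again whenever they are needed. The difficulty is to prove that every extraction returns the \emph{same} variables, using nothing but the polymatroid axioms. We do this with a shift operator on a space of keys. The operator is stored through its graph, in the classical way of encoding operators by subspaces \cite{GP}.

\begin{theorem}\label{thm:sweep}
From a dependency system with $N$ elements and $e$ dependencies, one can construct a program of width at most $17$, with $O(Ne)$ tests and distinguished variables $a_1,\ldots,a_N$, such that the following hold.
\begin{enumerate}
\item If the system is almost linear over $\F$, then the program is realizable over $\F$.
\item Let $h$ be a polymatroid whose variables have rank at most $1$ and which passes all tests. Write $a_T=\{a_i:i\in T\}$. Then there is an $\epsilon>0$ with
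\begin{equation}\label{eq:dual}
h(a_u)=\epsilon,\qquad h(a_{U\setminus B})=h(a_U),\qquad h(a_u\mid a_{U\setminus(J\cup\{u\})})=\epsilon
\end{equation}
for all $u\in U$ and all dependencies $(u,J)$.
\end{enumerate}
\end{theorem}

\proof {\it The program.} There are seven global variables: key spaces $\sK,\sK'$, a data space $\sA$, graphs $\sP,\sQ,\sR$, and a first key $k_1$. The program begins with
\[
\Span(k_1;\sK),\quad \Free(\sK;\sP),\quad \Free(\sK';\sP),\quad \Free(\sK;\sQ),\quad \Free(\sK';\sQ),\quad \Free(\sA;\sR).
\]
For $|S|\le1$, let $\Size(x;S)$ stand for the two tests $\Span(k_1;x,z)$ and $\Free(\sK;S,z)$, where $z$ is a new variable each time.

The rest of the program is a sequence of \emph{sweeps}, each specified by an element $u$ and a set $T\subseteq U$. There is one sweep for each dependency $(u,J)$, with $T=U\setminus(J\cup\{u\})$. There is also one for each $u\in B$, with $T=U\setminus B$. All non-global variables of a sweep are new.

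A sweep starts with $\Span(c_0;\emptyset)$ and $\Span(r_0;\emptyset)$. Then, for $i=1,\ldots,N$ in turn, it lists
\[
\begin{array}{lll}
\Span(k_i';\sK'), & \Span(k_i';k_i,\sP), & \Span(k_i;k_i',\sP),\\[2pt]
\Span(k_{i+1};\sK), & \Span(k_{i+1};k_i',\sQ), & \Span(k_i';k_{i+1},\sQ),\\[2pt]
\Span(a_i;\sA), & \Span(a_i;k_i,\sR), & \Size(a_i;\emptyset),\\[2pt]
\Span(c_i;c_{i-1},k_i), & \Span(r_{i-1};r_i), &
\end{array}
\]
followed by $\Span(a_i;r_i)$ and $\Span(r_i;r_{i-1},a_i)$ if $i\in T$, and by $\Span(r_i;r_{i-1})$ if $i\notin T$. After step $N$ it lists $\Span(\sK;c_N)$. Its final test is $\Size(a_u;r_N)$ if the sweep belongs to a dependency, and $\Span(a_u;r_N)$ otherwise.

During step $i$, the live variables are among the seven global ones, $a_u$, and the nine variables $k_i,k_i',k_{i+1},a_i,z,c_{i-1},c_i,r_{i-1},r_i$. So the width is at most $17$. The distinguished variables are the $a_i$ of the first sweep.

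\medskip\noindent{\it Proof of the second claim.} Put $\epsilon=h(k_1)$. By (\ref{eq:inherit}), a set spanned by $\sK$ or by $\sK'$ keeps its rank when conditioned on $\sP$, or on $\sQ$. Likewise, a set spanned by $\sA$ keeps its rank when conditioned on $\sR$. Hence
\[
h(k_i')=h(k_i'|\sP)\le h(k_i)=h(k_i|\sP)\le h(k_i'),
\]
and similarly $h(k_{i+1})=h(k_i')$. All keys therefore have rank $\epsilon$. The variables $c_i$ show that $\sK\preceq\{k_1,\ldots,k_N\}$. Since $h(\sK)=1$, we get $\epsilon\ge1/N>0$.

Again by (\ref{eq:inherit}), the tests $\Size(x;S)$ imply
\begin{equation}\label{eq:size}
\epsilon=h(k_1|S,z)\le h(x|S,z)\le h(x|S).
\end{equation}
So $h(a_i)\ge\epsilon$. Also $h(a_i)=h(a_i|\sR)\le h(k_i)=\epsilon$, so $h(a_i)=\epsilon$.

Now compare two sweeps, marking the variables of the second with a tilde. Suppose that $k_i$ and $\tilde k_i$ are parallel, as is the case for $i=1$. Then $k_i'$ and $\tilde k_i'$ are both spanned by $\sK'$, and both by $\{k_i,\sP\}$. Therefore
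\[
h(k_i',\tilde k_i')=h(k_i',\tilde k_i'\mid\sP)\le h(k_i)=\epsilon .
\]
Each of the two has rank $\epsilon$, so they are parallel. The same argument with $(\sK,\sQ)$ in place of $(\sK',\sP)$ shows that $k_{i+1}$ and $\tilde k_{i+1}$ are parallel. With $(\sA,\sR)$ it shows that $a_i$ and $\tilde a_i$ are parallel. By induction, all sweeps read the same $a_1,\ldots,a_N$, up to parallel elements.

In each sweep, $r_N$ and $a_T$ span each other. For a dependency, (\ref{eq:size}) thus gives $h(a_u|a_T)\ge\epsilon$, and equality holds because $h(a_u)=\epsilon$. The remaining sweeps give $a_B\preceq a_{U\setminus B}$. This is (\ref{eq:dual}).

\medskip\noindent{\it Proof of the first claim.} Take maps $X_u$ satisfying (\ref{eq:almost}), and let $\mathcal{C}\subseteq(\F^d)^U$ be the image of $(X_u)_{u\in U}$. Let $\theta_i:\F^d\to(\F^d)^U/\mathcal{C}$ be the inclusion of block $i$ followed by the quotient map. Let $a_i$ be its image, and identify $a_T$ with $\sum_{i\in T}a_i$.

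For $u\notin T$, we have $\theta_u(\xi)\in a_T$ exactly when some word of $\mathcal{C}$ equals $\xi$ in block $u$ and vanishes outside $T\cup\{u\}$. This has two consequences. First, $a_b\subseteq a_{U\setminus B}$ for $b\in B$, because the blocks in $B$ can be prescribed freely. Second, by (\ref{eq:almost}),
\begin{equation}\label{eq:theta}
\dim\theta_u^{-1}(a_{U\setminus(J\cup\{u\})})\le\delta d\qquad\text{for all dependencies }(u,J).
\end{equation}
In particular $\dim\ker\theta_u\le\delta d$ for every $u$.

Put $D=Nd$. Let $\sA$ be a $D$-dimensional space containing the quotient, and work in $\sK\oplus\sK'\oplus\sA$. Here $\sK=\bigoplus_{i=1}^Nk_i$ and $\sK'=\bigoplus_{i=1}^Nk_i'$, every summand is a copy of $\F^d$, and $k_{N+1}=k_1$. Define the graphs as follows.
\begin{itemize}
\item $\sP$ is the graph of the isomorphism $\sK\to\sK'$ that takes each $k_i$ to $k_i'$.
\item $\sQ$ is the graph of the isomorphism $\sK'\to\sK$ that takes each $k_i'$ to $k_{i+1}$.
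\item $\sR$ is the graph of the map $\sK\to\sA$ that equals $\theta_i$ on $k_i$.
\end{itemize}
Use these spaces in every sweep, with $c_i=k_1+\cdots+k_i$ and $r_i=a_{T\cap\{1,\ldots,i\}}$. For $\Size(a_i;S)$, take $z=\{\kappa+\theta_i(\kappa):\kappa\in k_1\}$.

All $\Span$ tests and the five initial $\Free$ tests hold exactly. In the test $\Free(\sK;S,z)$, the space $S$ lies in $\sA$, so $\sK\cap(S+z)$ is a copy of $\theta_i^{-1}(S)$. By (\ref{eq:theta}), its dimension is at most $\delta d\le\delta D$. \QED

\remark The last line of (\ref{eq:dual}) and the equality before it involve nearly all of the $N$ variables, yet no test involves more than three. The price is that the $a_i$ have rank only $1/N$ in the linear scheme.

\section{The Word Problem as a Dependency System}\label{sec:group}

The system below is a partial Dowling geometry, as in \cite{KY2,Yashfe}. The filling step in the proof is the entropic form of the Ingleton--Main lemma on three lines, which is due to \cite{MMRV} and is also the basic tool of \cite{Yashfe}.

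\begin{theorem}\label{thm:group}
From a nonempty word $w$, one can construct a dependency system with $O(|w|)$ elements and dependencies, such that the following hold.
\begin{enumerate}
\item If $w\ne1$ in $\Gamma$, the system is almost linear over every field.
\item If $w=1$ in $\Gamma$, the system has no almost entropic solution.
\end{enumerate}
\end{theorem}

\proof {\it The system.} The letters are the generators of $\Gamma$ and their inverses. Fix a finite set of relators, including the words $xx^{-1}$ for all letters $x$. A word then equals $1$ exactly when it can be reduced to the empty word $e$ by inserting and deleting relators. Add two new letters $\alpha,\bar\alpha$ and the relator $\alpha\bar\alpha$, and put $w'=\alpha w\bar\alpha$.

Let $\mathcal{S}$ consist of all letters and all prefixes, including $e$, of the relators, of $w$ and of $w'$. We call the following triples of words \emph{products}:
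\begin{itemize}
\item $(s,x,sx)$, whenever $x$ is a letter and $sx\in\mathcal{S}$;
\item $(e,s,s)$ and $(s,e,s)$, for $s\in\mathcal{S}$;
\item $(r,e,e)$, for every relator $r$.
\end{itemize}

Let $B=\{b_0,b_1,b_2,b_3\}$, which we view as the vertices of a tetrahedron. The other elements lie on its edges. There is an element $p_j$ on the edge $\{0,j\}$ for $j=1,2,3$. There is an element $s_{ij}$ on the edge $\{i,j\}$ for each $s\in\mathcal{S}$ and each ordered pair of distinct $i,j\in\{1,2,3\}$. Writing $u\preceq J$ for $(u,J)$, the dependencies are
\begin{align}
&x\preceq\{b_i,b_j\},\quad b_i\preceq\{x,b_j\},\quad b_j\preceq\{x,b_i\} &&\text{for each $x$ on the edge }\{i,j\},\label{D1}\\
&p_k\preceq\{p_j,e_{jk}\} &&\text{for distinct }j,k\in\{1,2,3\},\label{D2}\\
&u_{ik}\preceq\{s_{ij},t_{jk}\} &&\text{for products $(s,t,u)$ and }\{i,j,k\}=\{1,2,3\},\label{D3}\\
&b_2\preceq\{e_{12},w_{12},w'_{12}\}.\label{D4}
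\end{align}

\medskip\noindent{\it Proof of the first claim.} A solvable group is amenable. So for each $\eta>0$ there is a finite nonempty $\Phi\subseteq\Gamma$, of size $d$ say, with $|x\Phi\setminus\Phi|\le\eta d$ for every original letter $x$. Let $\rho(x)$ be a permutation of $\Phi$ that agrees with left multiplication by $x$ wherever the latter stays in $\Phi$. View it as a $d\times d$ matrix over $\F$, and extend $\rho$ multiplicatively to words.

For a word $y$ in the original letters, $\rho(y)$ agrees with left multiplication by $y$ outside at most $|y|\eta d$ points. Hence $\rho(r)-I$ has rank $O(\eta d)$ for each original relator $r$. Since $w\ne1$, the permutation $\rho(w)$ has $O(\eta d)$ fixed points, and so at most $d/2+O(\eta d)$ cycles. The number of cycles is the dimension of $G=\ker(\rho(w)-I)$. Choose an invertible matrix $\rho(\alpha)$ with $\dim(G\cap\rho(\alpha)G)=O(\eta d)$, and let $\rho(\bar\alpha)$ be its inverse. Then $\ker(\rho(w')-I)=\rho(\alpha)G$.

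For $(\beta_0,\ldots,\beta_3)\in(\F^d)^4$, define the maps by
\[
b_i=\beta_i,\qquad p_j=\beta_0-\beta_j,\qquad s_{ij}=\beta_i-\rho(s)\beta_j .
\]
For (\ref{D1}) and (\ref{D2}), the dimension in (\ref{eq:almost}) is zero. For (\ref{D3}) it is the rank of $\rho(s)\rho(t)-\rho(u)$, which is zero or $O(\eta d)$. For (\ref{D4}) it is $\dim(G\cap\rho(\alpha)G)=O(\eta d)$. The implied constants depend only on $w$ and the presentation, so we may let $\eta\to0$.

\medskip\noindent{\it Proof of the second claim.} Let $g$ be an almost entropic solution. In $g$ or any extension of it, a \emph{point on $\{i,j\}$} is an element of rank at most $1$ that satisfies (\ref{D1}). Its rank is then exactly $1$. Two points on different edges of a face, together with any one vertex of the face, span all three of its vertices. So the two points have joint rank $2$. Three points, one on each edge of a face, are \emph{aligned} if their joint rank is $2$. Each of them is then spanned by the other two. We need three facts.

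\medskip\noindent(a) \emph{Uniqueness. If $z,z'$ lie on the same edge and are aligned with the same pair $x,y$, then they are parallel.}

If the edge is $\{i,k\}$, submodularity gives $g(z,z')\le g(x,y)+g(b_i,b_k)-g(x,y,b_i,b_k)=2+2-3=1$.

\medskip\noindent(b) \emph{Closing. Take one point on each of the six edges. If three faces are aligned, then so is the fourth.}

The three aligned faces share a vertex. Let $X$ be the three points on the edges at that vertex, and let $Y$ be the other three vertices. The points of the fourth face are spanned both by $X$ and by $Y$. So their rank is at most $g(X)+g(Y)-g(X,Y)\le3+3-4=2$.

\medskip\noindent(c) \emph{Filling. Let $\{i,j,k\}=\{1,2,3\}$. Take one point on each edge other than $\{0,k\}$, with the faces $\{0,i,j\}$ and $\{i,j,k\}$ aligned. Then some almost entropic extension has a point on $\{0,k\}$ that aligns both remaining faces.}

Call the points $x_{0i},x_{0j},x_{ij},x_{ik},x_{jk}$, and put
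\[
X=\{x_{0i},x_{ik}\},\qquad Y=\{x_{0j},x_{jk}\},\qquad Z=\{b_0,b_k\}.
\]
Each of these sets has rank $2$. Also $g(X,Z)=g(Y,Z)=3$ and $g(X,Y,b_0)=g(X,Y,Z)=4$. Since $X\cup\{x_{ij}\}$ spans $Y$, it follows that $g(X,Y)=3$.

Let $z$ be given by Lemma \ref{lem:AK}. Then $g(z)=g(X,Y)-g(X,Y|Z)=1$, and
\[
g(z|X)=g(z)+g(X|Z)-g(X)=0.
\]
Likewise $g(z|Y)=0$. By submodularity, $g(Z,z)\le g(X,Z)+g(Y,Z)-g(X,Y,Z)=2$, so $z\preceq Z$. Finally $g(b_0|z)\ge g(b_0|X)=1$, and in the same way $g(b_k|z)=1$. So $z$ is a point on $\{0,k\}$, and it is spanned by $X$ and by $Y$, as required.

\medskip
We now let words act. A \emph{fan} is a triple $q=(q_1,q_2,q_3)$, with $q_j$ a point on $\{0,j\}$, such that $q_j,e_{jk},q_k$ are aligned for all $j\ne k$. We regard two fans as equal if their corresponding points are parallel. By (\ref{D2}), $p=(p_1,p_2,p_3)$ is a fan. For fans $q,q'$ and $s\in\mathcal{S}$, write $q'=q\cdot s$ if $q_j,s_{jk},q_k'$ are aligned for all $j\ne k$. By (a) there is at most one such $q'$, and by definition $q\cdot e=q$.

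\emph{The fan $q\cdot s$ exists in an almost entropic extension.} Fix $k$, and let $i,j$ be the other two indices. The triple $q_i,e_{ij},q_j$ is aligned. So is $e_{ij},s_{jk},s_{ik}$, by the product $(e,s,s)$. Hence (c) supplies a point $q_k'$ aligned both with $q_i,s_{ik}$ and with $q_j,s_{jk}$. Do this for each $k$. To see that $q'$ is a fan, let $\{i,j,k\}=\{1,2,3\}$. The triples $q_i,s_{ij},q_j'$ and $q_i,s_{ik},q_k'$ are aligned. So is $s_{ij},e_{jk},s_{ik}$, by the product $(s,e,s)$. By (b), $q_j',e_{jk},q_k'$ are aligned.

\emph{If $(s,t,u)$ is a product, $q'=q\cdot s$ and $q''=q'\cdot t$, then $q''=q\cdot u$.} Indeed, the triples $q_i,s_{ij},q_j'$ and $q_j',t_{jk},q_k''$ and $s_{ij},t_{jk},u_{ik}$ are aligned. By (b), so is $q_i,u_{ik},q_k''$.

For an arbitrary word $y$, let $q*y$ be the result of applying its letters to $q$ one at a time. The products $(s,x,sx)$ show that $q*s=q\cdot s$ for $s\in\mathcal{S}$. For a relator $r$, the product $(r,e,e)$ then gives $q*r=(q\cdot r)\cdot e=q\cdot e=q$. So inserting or deleting a relator in $y$ does not change $p*y$.

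Suppose that $w=1$. Then both $w$ and $w'$ can be reduced to $e$. The reductions involve finitely many words $y$, and after finitely many extensions all the fans $p*y$ exist. We obtain $p\cdot w=p\cdot w'=p$. Thus $w_{12}$, $w'_{12}$ and $e_{12}$ are all aligned with $p_1,p_2$, and by (a) they are parallel. Now (\ref{D4}) gives $b_2\preceq e_{12}$. Then (\ref{D1}) gives $b_1\preceq e_{12}$, so $g(b_1,b_2)\le1$. This contradicts $g(B)=4$. \QED

\section{Undecidability on a Line}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

Apply Theorems \ref{thm:group}, \ref{thm:sweep} and \ref{thm:compile} in turn. At the end of the line, append seven users who hear one another and no one else. This is the network $\mathcal{N}_w$. It has the stated size, range and number of interferers.

Any $f$ satisfying (\ref{eq:adm}) gives the last seven users joint rank $7$. By Theorem \ref{thm:rank}, $C\le1/7$ and $\DoF\le1/7$ for every $w$.

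Suppose that $w\ne1$. The dependency system is almost linear over every field, so the program is realizable over every field. Therefore $C_\F\ge1/7$, the last seven users being served by time division. Since $C_\F\le C$ and $C_{\mathbb{C}}\le\DoF$, the first claim follows.

Now suppose that $C\ge1/7$ or $\DoF\ge1/7$. We show that $w\ne1$. Let $f$ be given by Theorem \ref{thm:rank}, and put $h=f(\,\cdot\,|\pi)$. By Theorem \ref{thm:compile}, $h$ passes all tests. By Theorem \ref{thm:sweep}, it satisfies (\ref{eq:dual}) for some $\epsilon>0$.

Use the last assertion of Theorem \ref{thm:rank} with $M=a_U\cup\{\pi\}$, and restrict to the subsets of $a_U$. It shows that
\[
\tilde g(T)=|T|+h(a_{U\setminus T})-h(a_U)\qquad(T\subseteq U)
\]
is almost entropic. For each $u$ we have $\tilde g(u|U\setminus\{u\})=1-h(a_u)=1-\epsilon$. By Lemma \ref{lem:tight} and scaling, the function
\[
g(T)=\frac{\tilde g(T)-(1-\epsilon)|T|}{\epsilon}=|T|+\frac{h(a_{U\setminus T})-h(a_U)}{\epsilon}
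\]
is almost entropic too. Monotonicity of $h$ gives $g(u)\le1$. By (\ref{eq:dual}), we have $g(B)=|B|$, and for each dependency
\[
g(u|J)=1-\frac{h(a_u\mid a_{U\setminus(J\cup\{u\})})}{\epsilon}=0 .
\]
So $g$ is an almost entropic solution, and Theorem \ref{thm:group} gives $w\ne1$. This proves the second claim. An algorithm for any of the three questions would solve the word problem of $\Gamma$. \QED

\remark The converse uses only (\ref{eq:Y}). It therefore also covers index codes with vanishing error probability, and the theorem holds for that notion of capacity as well.

\subsection{What Does This Mean for Inner and Outer Bounds?}

Consider any outer bound on the DoF for which one can decide whether its value is at least $1/7$. An example is the linear program formed from the Shannon inequalities and any fixed finite list of non-Shannon inequalities with rational coefficients. Such a bound must be loose on some network $\mathcal{N}_w$, since otherwise it would solve the word problem. That Shannon inequalities alone are insufficient for index coding was shown in \cite{SunJafar}. There are also two consequences for achievable schemes.

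\begin{corollary}
For every computable function $\varphi:\mathbb{N}\to\mathbb{N}$ with positive values, there is a network of range at most $400$, with $n$ users for some $n$, such that
\[
\frac17-\frac1{\varphi(n)}<\DoF<\frac17 .
\]
\end{corollary}

\proof Otherwise, $w\ne1$ holds exactly when $\mathcal{N}_w$ has a linear scheme over $\mathbb{Q}$ of rate greater than $1/7-1/\varphi(n)$. We can search for such a scheme, and in parallel for a reduction of $w$ to the empty word. Exactly one search halts, so the word problem would be decidable. \QED

\begin{corollary}
There is a network of range at most $400$ with $\DoF=C_{\mathbb{C}}=1/7$ in which no linear scheme over $\mathbb{C}$, of any finite length, has rate $1/7$.
\end{corollary}

\proof For each $d$, the existence of a scheme with $m=7d$ amounts to the solvability of a finite polynomial system over $\mathbb{C}$, which is decidable. If every $\mathcal{N}_w$ with $w\ne1$ had such a scheme, the same parallel search would decide the word problem. \QED

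\section{Conclusion}

We have shown that local connectivity does not make topological interference management solvable. On a line with constant interference range, a few signals can carry arbitrarily many small subspaces past every cut, and local receivers can force these subspaces to obey arbitrary dependency constraints. As a result, the wireless DoF, the index coding capacity, and the linear capacity over each field are all undecidable. In particular, the treewidth algorithm for scalar codes has no counterpart for capacity when the interference graph has small treewidth.

We have not optimized the constants $7$ and $400$. Rate $1/2$ is decidable, and we leave open whether rate $1/3$ is already undecidable at bounded range. Our result concerns exact thresholds, and does not rule out an algorithm that approximates the DoF of these networks to a prescribed accuracy.

\end{document}
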